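\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gram}{Gram}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Universality of Gram spectrahedra]{Every compact spectrahedron is the Gram spectrahedron of a nonsingular ternary form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The representations of a polynomial as a sum of squares are parametrized by its Gram spectrahedron. We prove that every compact spectrahedron is affinely isomorphic, over its field of definition, to the Gram spectrahedron of a nonsingular ternary form. Over $\Q$ the form can be computed in polynomial time. It follows that sums of squares descend from a number field to $\Q$ if and only if the field is totally real, which is the converse of Hillar's theorem. It also follows that recognizing sums of squares is polynomial-time equivalent to general semidefinite feasibility, and that exact decompositions can require exponential bit size or exponential algebraic degree. By a separate construction we disprove the conjecture of Capco and Scheiderer on positive definite ternary sextics.
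\end{abstract}
\maketitle

\section{Introduction}

A polynomial is \emph{$K$-sos} if it is a sum of squares of polynomials with coefficients in the field $K$. Let $f$ be a real polynomial of degree at most $2d$, and let $\mathbf m$ be the vector of monomials of degree at most $d$. The \emph{Gram spectrahedron}
\[
\Gram(f)=\{G\succeq0:\ \mathbf m^TG\,\mathbf m=f\}
\]
is compact and parametrizes the sum of squares representations of $f$ up to orthogonal equivalence. The polynomial $f$ is a sum of $r$ real squares if and only if $\Gram(f)$ contains a matrix of rank at most $r$. It is $\Q$-sos if and only if $\Gram(f)$ contains a rational matrix. See \cite{CLR,CPSV}. A form is \emph{nonsingular} if its complex projective hypersurface is smooth. A nonsingular $\R$-sos form is positive definite.

Sturmfels asked whether every rational $\R$-sos polynomial is $\Q$-sos and, more generally, about the algebraic degree of optimization over Gram spectrahedra (see \cite{Hi}). The underlying issue is whether the semidefinite programs that come from sums of squares are better behaved than arbitrary bounded ones. We show that they are not.

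\subsection*{Previous results}

Hillar \cite{Hi} proved that a rational $K$-sos polynomial is $\Q$-sos when $K$ is a totally real number field. His bound on the number of squares was improved in \cite{Qu,Sch}. Scheiderer \cite{Sch} answered Sturmfels' first question negatively, using products of conjugate linear forms. He asked whether there are positive definite or nonsingular examples, and whether other conditions on $K$, such as odd degree, ensure descent \cite[\S5]{Sch}. Laplagne showed that descent fails for $K=\Q(\sqrt[3]2)$ \cite{La1}, and found a nonsingular example, a quartic in eight variables \cite{La2}. Capco and Scheiderer \cite[\S1]{CS} conjectured that every positive definite rational ternary sextic that is $\R$-sos is $\Q$-sos. They proved this outside a thin subset of the boundary of the cone of sums of squares.

The algebraic degree of generic semidefinite programs is known \cite{NRS}. For Gram spectrahedra it has been studied in small cases \cite{CPSV}. Safey El Din and Zhi \cite{SZ} gave an exponential upper bound for the bit size of rational decompositions. O'Donnell \cite{OD} and Raghavendra and Weitz \cite{RW} gave exponential lower bounds for certificates involving \emph{constraints}. Their examples force very large coefficients, which cannot occur in a decomposition of a single polynomial. G\"artner, Magron and Vallentin \cite{GMV} proved that \emph{approximate} membership in the cone of sums of squares can be decided in polynomial time.

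\subsection*{New results}

Throughout, polynomials are encoded by their full lists of coefficients.

\begin{theorem}[Universality]\label{main}
Let $k\subseteq\R$ be a field and $s\ge1$. Let $A(t)=A_0+t_1A_1+\dots+t_sA_s$, where the $A_i$ are symmetric matrices over $k$. Suppose that $S=\{t\in\R^s:A(t)\succeq0\}$ is bounded (possibly empty). Then there are a nonsingular form $F\in k[x,y,z]$ and an injective affine map $\Phi$ on $\R^s$, with coefficients in $k$, such that
\[
\Phi(S)=\Gram(F),\qquad \rank\Phi(t)=\rank A(t)+3s+4\quad(t\in S).
\]
One may instead take $F$ to be a quartic form in several variables, possibly singular, with $3s+2$ in place of $3s+4$. If $k=\Q$ and a bound for $S$ is given, then in both cases $F$ and $\Phi$ can be computed in polynomial time.
\end{theorem}

Three variables and degree four are the least possible. Indeed, rational binary forms and quadratic forms are $\Q$-sos whenever they are $\R$-sos, whereas $\{\sqrt2\}$ is a spectrahedron defined over $\Q$.

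Theorem \ref{main} settles which number fields admit descent and which fields can be needed.

\begin{theorem}\label{fields}
\begin{enumerate}
\item[(a)] If a number field $K$ is not totally real, there is a nonsingular rational ternary form that is $K$-sos and $\R$-sos but not $\Q$-sos. Hence, by \cite{Hi}, sums of squares descend from $K$ to $\Q$ if and only if $K$ is totally real.
\item[(b)] For every number field $K\subset\R$ there is a nonsingular rational ternary form whose Gram spectrahedron is a single matrix, and the entries of this matrix generate $K$.
\end{enumerate}
\end{theorem}

\emph{Semidefinite feasibility} is the problem of deciding whether a rational linear matrix inequality has a real solution. It is not known to be solvable in polynomial time \cite{Ra}.

\begin{theorem}\label{complexity}
Each of the following holds for nonsingular rational ternary forms, and also for rational quartic forms in any number of variables.
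\begin{enumerate}
\item[(a)] Deciding whether a form is $\R$-sos is equivalent to semidefinite feasibility under polynomial-time many-one reductions.
\item[(b)] There are $\Q$-sos forms $F_n$ of bit size $n^{O(1)}$ such that in every decomposition $F_n=\sum p_j^2$ over $\Q$, some coefficient has a denominator with at least $2^{n-1}-n^{O(1)}$ bits.
\item[(c)] There are $\R$-sos forms $F_n$ of bit size $n^{O(1)}$ that are not $L$-sos for any field $L\subset\R$ with $[L:\Q]<2^n$.
\item[(d)] Given a form $F$ and an integer $r$, deciding whether $F$ is a sum of $r$ real squares is NP-hard.
\end{enumerate}
\end{theorem}

In contrast to (a), nonnegativity of ternary forms is decidable in polynomial time, since the number of variables is fixed.

The ternary forms in Theorem \ref{main} have large degree. Our last result treats degree six and disproves the conjecture of Capco and Scheiderer. By \cite[Theorem 4.1]{Sch}, there are no positive definite ternary examples of smaller degree.

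\begin{theorem}\label{sextic}
Let $\eta_1,\eta_2,\eta_3$ be the roots of $T^3-T-1$, and put $x_j=x+\eta_jy+\eta_j^2z$. The ternary sextic
\[
\Big(\sum_j x_j^3\Big)^2+8\sum_{i<j}\eta_i\eta_jx_i^3x_j^3+4x_1x_2x_3\sum_j(2-\eta_j)x_j^3+2(x_1x_2x_3)^2
\]
lies in $\mathbb Z[x,y,z]$, is positive definite and $\R$-sos, and is not $\Q$-sos. Moreover, for every cubic field $K$ that is not totally real, there is a nonsingular rational ternary sextic that is $K$-sos but not $\Q$-sos.
\end{theorem}

The rigidity arguments in Propositions \ref{step4} and \ref{rigid} are variants of Hilbert's use of Cayley--Bacharach relations, as developed by Blekherman \cite{Bl}. The substitution of high degree in Proposition \ref{step3} is in the spirit of Choi, Dai, Lam and Reznick \cite{CDLR}.

\section{Proof of the universality theorem}

A \emph{representation} of $f$ is a polynomial $v$ with values in some $\R^r$ such that $|v|^2=f$. Then $\deg v\le\frac12\deg f$, and $v$ is homogeneous if $f$ is. The elements of $\Gram(f)$ are exactly the matrices of inner products of the coefficient vectors of representations. Homogenizing or dehomogenizing does not change $\Gram(f)$.

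We use the following observation. Let $\iota$ be an injective linear map between spaces of polynomials, with matrix $M$ over $k$. Suppose that the representations of $F$ are exactly the $\iota(v)$, where $v$ is a representation of $f$ and $\iota$ acts on each component. Then $G\mapsto MGM^T$ is injective, preserves ranks, and maps $\Gram(f)$ onto $\Gram(F)$.

There are four steps. We encode $S$ by a quartic, pass to five homogeneous variables, then to three, and finally remove the singularities.

\subsection{A quartic}

Rescale $t$ by an integer so that $S$ lies in the open unit ball. Append the $1\times1$ block $s+t_1+\dots+t_s$ to $A(t)$. This leaves $S$ unchanged, raises ranks on $S$ by one, and makes $A_1,\dots,A_s$ nonzero. Take a vector $u$ of variables and further variables $y_i,z_i$ for $1\le i\le s$. Put
\[
q_i=u^TA_iu+y_iz_i,\qquad f=1+2u^TA_0u+\sum_{i=1}^s(q_i^2+y_i^2+z_i^2).
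\]
For every $t\in\R^s$ we have the identity
\begin{equation}\label{quarticid}
f=\sum_i(q_i-t_i)^2+(1-|t|^2)+2u^TA(t)u+\sum_i(y_i^2+2t_iy_iz_i+z_i^2).
\end{equation}
Read the right side as a quadratic form in $q_i,1,u,y,z$. It defines a symmetric matrix $\Phi(t)$ with $\mathbf m^T\Phi(t)\mathbf m=f$. The terms quadratic in $t$ cancel, so $\Phi$ is an injective affine map over $k$.

\begin{prop}\label{step1}
We have $\Gram(f)=\Phi(S)$, and $\rank\Phi(t)=\rank A(t)+3s+1$ for $t\in S$.
\end{prop}

\begin{proof}
For $t\in S$ we have $|t|<1$, so \eqref{quarticid} shows that $\Phi(t)\succeq0$ and gives its rank.

For the converse, we first show that a quadratic form $R$ vanishing at all common real zeros of the $q_i$ is a linear combination of them. Subtracting such a combination, we may assume that no monomial $y_iz_i$ occurs in $R$. Substitute $z_i=-u^TA_iu/y_i$. The result is the zero Laurent polynomial in $y$ over $\R[u]$. Monomials of the types
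\[
u_au_b,\quad u_ay_i,\quad u_az_i,\quad y_iy_j,\quad z_iz_j,\quad y_iz_j\ (i\ne j)
\]
contribute to the distinct Laurent monomials $1$, $y_i$, $y_i^{-1}$, $y_iy_j$, $y_i^{-1}y_j^{-1}$, $y_iy_j^{-1}$, respectively. Since each $u^TA_iu$ is nonzero, $R=0$.

Now let $v=v_0+v_1+v_2$ be a representation of $f$, split into homogeneous parts. We compare degrees in $|v|^2=f$.

In degree four, $|v_2|^2=\sum q_i^2$. By the previous paragraph, $v_2=\sum q_i\eps_i$ with constant vectors $\eps_i$. Setting $u=0$ shows that the $\eps_i$ are orthonormal.

In degree three, $\sum q_il_i=0$, where $l_i=\eps_i\cdot v_1$ is linear. The part of degree three in $(y,z)$ shows that each $l_i$ involves only $u$. The part of degree two in $(y,z)$ then gives $l_i=0$.

Degrees zero and one give $|v_0|=1$ and $v_0\cdot v_1=0$. Put $t_i=-v_0\cdot\eps_i$. Degree two gives
\[
|v_1|^2=2u^TA(t)u+\sum_i(y_i^2+2t_iy_iz_i+z_i^2).
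\]
So $t\in S$. We have now determined all inner products of the coefficient vectors of $v$, and they form the matrix $\Phi(t)$.
\end{proof}

\subsection{Five variables}

Let $f$ be a quartic form over $k$ in $m\ge4$ variables. Put $\ell_i=\sum_{r=0}^4i^r\xi_r$ for $1\le i\le m$. Any five or fewer of these linear forms are independent. Let $\Lambda=\ell_1\cdots\ell_m$. For a form $p$ of degree $e$ in $m$ variables, define the form
\[
p^*=\Lambda^e\,p(1/\ell_1,\dots,1/\ell_m)\in\R[\xi_0,\dots,\xi_4].
\]

\begin{prop}\label{step2}
The map $p\mapsto p^*$ is injective on quadratic forms and on quartic forms. The representations of $f^*$ are exactly the $v^*$, where $v$ is a representation of $f$.
\end{prop}

\begin{proof}
Suppose that $p$ is a quartic form with $p^*=0$. Let $I$ be a set of four indices, and let $w_i$ $(i\in I)$ be nonzero real numbers. Choose $\xi$ with $\ell_i(\xi)=0$ exactly for $i\in I$, and $\xi'$ with $\ell_i(\xi')=1/w_i$ for $i\in I$. As $\eps\to0$, the quotient $\eps/\ell_i(\xi+\eps\xi')$ tends to $w_i$ if $i\in I$ and to $0$ otherwise. Hence $p$ vanishes on every four-dimensional coordinate subspace, so $p=0$. Squaring gives injectivity on quadratic forms.

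It remains to show that each component $P$ of a representation of $f^*$ equals $p^*$ for a quadratic form $p$. The function $r=P/\Lambda^2$ is homogeneous of degree $-2$, and off the real hyperplanes $H_i=\{\ell_i=0\}$ it satisfies
\begin{equation}\label{polebound}
|r|\le C\max_i|\ell_i|^{-2}
\end{equation}
for some constant $C$. We use the fact that a bounded rational function on a real vector space, whose denominator is a product of real linear forms, is constant. Indeed, boundedness forces every factor of the denominator to cancel, and a bounded polynomial is constant.

The restriction of $\ell_i^2r$ to $H_i$ is bounded, as one sees from \eqref{polebound} by approaching a general point of $H_i$. So it is a constant $c_i$. Subtract $\sum c_i/\ell_i^2$ from $r$. The new $r$ satisfies \eqref{polebound} with another constant, and $\Lambda r$ is a polynomial.

For $i<j$, the restriction of $\ell_i\ell_jr$ to $H_i\cap H_j$ is now defined. It is bounded, as one sees by approaching a general point of $H_i\cap H_j$ with $\ell_i=\ell_j$. So it is a constant $c_{ij}$. Subtract $\sum c_{ij}/(\ell_i\ell_j)$ from $r$. Then $\Lambda r$ is a form of degree $m-2$ vanishing on every $H_i\cap H_j$. Its restriction to $H_i$ vanishes on $m-1$ distinct hyperplanes, and is therefore zero. Thus $\Lambda$ divides $\Lambda r$, and $r=0$ by degree. The original $r$ was therefore a quadratic form in the $1/\ell_i$.
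\end{proof}

\subsection{Removing one variable}

Let $f\in k[x_1,\dots,x_n,w]$ have degree at most $2d$, where $n\ge2$. Put
\[
N=2d+1,\qquad a=\prod_{i=1}^N(x_1-i),\qquad b=\prod_{i=1}^N(x_2-i),\qquad F=b^{2d}f(x,a/b).
\]

\begin{prop}\label{step3}
The map $p\mapsto b^dp(x,a/b)$ is injective on polynomials of degree at most $d$, and it maps the representations of $f$ onto those of $F$. If $f\ne0$, then $F\ne0$.
\end{prop}

\begin{proof}
The polynomials $x^\gamma a^ib^j$ with $\gamma_1,\gamma_2<N$ have monomials as their top-degree parts, and each monomial occurs once. So every $P\in\R[x]$ has a unique expansion $P=\sum c_{ij}a^ib^j$ in which each $c_{ij}$ has degree less than $N$ in $x_1$ and in $x_2$. Moreover
\[
\deg P=\max_{i,j}\big(\deg c_{ij}+N(i+j)\big).
\]
In particular, the substitution $w=a/b$ is injective on polynomials of degree less than $N$ in $x_1$ and in $x_2$.

Let $P$ be a component of a representation of $F$. Then $\deg P\le dN+d$. Hence $c_{ij}=0$ for $i+j>d$, and $\deg c_{ij}\le d$ for $i+j=d$.

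Near each point of $Z=\{1,\dots,N\}^2\times\R^{n-2}$, the functions $a,b,x_3,\dots,x_n$ are local coordinates, and $|P|\le\sqrt F\le C(|a|+|b|)^d$. Suppose that some $c_{ij}$ with $i+j<d$ is nonzero, and choose one with $i+j$ minimal. By the estimate, it vanishes on $Z$. Its degrees in $x_1$ and $x_2$ are less than $N$, so it is zero, a contradiction.

Thus $P=b^dp(x,a/b)$, where $p=\sum_i c_{i,d-i}w^i$ has degree at most $d$ in $x$. Summing over the components, $\sum p^2-f$ has degree less than $N$ in $x$ and is killed by the substitution. So $\sum p^2=f$. Conversely, every representation of $f$ clearly gives one of $F$.
\end{proof}

\subsection{Removing the singularities}

Let $0\ne f\in k[x,y]$ have degree at most $2e$, where $e\ge2$. Fix $d\ge2e+1$ and put $m=d-e$, so that $m>e$ and $m\ge3$. Let $\pi\in\Q[T]$ be the polynomial of degree at most $d$ with $\pi(i)=(-1)^{d-i}$ for $0\le i\le d$. It has degree exactly $d$, with one root in each interval $(i,i+1)$, $0\le i<d$. For positive integers $\alpha,\beta$, put
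\[
h=\prod_{i=0}^{m-1}(x-i),\qquad g=\prod_{j=0}^{d-1}(y-j),\qquad p=\pi(x+y),
\]
\[
F=h^2f+\alpha^2g^2+\beta^2p^2 .
\]

\begin{prop}\label{step4}
Up to orthogonal equivalence, the representations of $F$ are exactly the $(hw,\alpha g,\beta p)$, where $w$ is a representation of $f$. Hence an injective affine map over $k$ takes $\Gram(f)$ onto $\Gram(F)$ and raises ranks by two.
\end{prop}

\begin{proof}
For nonnegative integers $i,j$ with $i+j\le d$, put
\[
L_{ij}=\binom xi\binom yj\binom{d-x-y}{d-i-j}.
\]
This polynomial equals $1$ at $(i,j)$ and $0$ at the other such points. So every polynomial $q$ of degree at most $d$ satisfies $q=\sum q(i,j)L_{ij}$. Evaluate this at $O=(m-1,d-1)$, where $d-x-y=2-m<0$. We obtain
\[
q(O)=\sum_{(i,j)\in Z}c_{ij}\,q(i,j),\qquad Z=\{(i,j):\ i+j\le d,\ i<m,\ j<d\},
\]
where each $c_{ij}$ is nonzero and has the sign $(-1)^{d-i-j}=p(i,j)$. In particular $p(O)=\sum|c_{ij}|$.

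Let $v$ be a representation of $F$. Both $h$ and $g$ vanish on $Z\cup\{O\}$, so $|v|=\beta|p|$ there. Hence
\[
\Big|\sum_Z c_{ij}v(i,j)\Big|=|v(O)|=\beta\sum_Z|c_{ij}|=\sum_Z|c_{ij}v(i,j)|.
\]
This is equality in the triangle inequality. So there is a unit vector $\eps$ with $v=\beta p\,\eps$ on $Z$. If $(i,j)\notin Z$, then either $i\ge m$ and $h$ divides $L_{ij}$, or $(i,j)=(0,d)$ and $L_{ij}=g/d!$. Interpolating $v-\beta p\,\eps$ therefore gives
\[
v=\beta p\,\eps+g\,\delta+h\,w,
\]
where $\delta$ is a constant vector and $\deg w\le e$.

On the line $x=0$, the equation $|v|^2=F$ reduces to $2\beta p\,(\eps\cdot\delta)+g\,(|\delta|^2-\alpha^2)=0$. Setting $y=0$ gives $\eps\cdot\delta=0$, and then $|\delta|=\alpha$. The full equation now reads
\[
2\beta p\,(\eps\cdot w)+2g\,(\delta\cdot w)=h\,(f-|w|^2).
\]
The polynomial $p$ has no zero with integer coordinates. So $\eps\cdot w$ vanishes on the grid $\{0,\dots,m-1\}\times\{0,\dots,d-1\}$. Since $m,d>e$, we get $\eps\cdot w=0$. Then $h$ divides $\delta\cdot w$, so $\delta\cdot w=0$ by degree. Finally $|w|^2=f$, and $v$ has the stated form.

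The converse is clear. The assertion on ranks holds because $g$ and $p$ are linearly independent modulo $h$.
\end{proof}

\begin{lemma}\label{bertini}
There are integers $0\le a,b\le2ed^2$ and $1\le\alpha,\beta\le24d^2$ such that, after replacing $f$ by $f(x+a,y+b)$, the homogenization of $F$ is nonsingular.
\end{lemma}

\begin{proof}
The curves $g=0$ and $p=0$ do not meet at infinity. They meet in $d^2$ affine points. At these points $y$ is an integer and $x+y$ is not, so $h\ne0$. The product of $f(x+a,y+b)$ over these points is a nonzero polynomial in $(a,b)$ of degree at most $2ed^2$. Choose $(a,b)$ in the stated range where it does not vanish.

The homogenizations of $h^2f$, $g^2$ and $p^2$ to degree $2d$ now have no common zero in $\mathbb P^2(\C)$. By Bertini's theorem, a general linear combination of them is nonsingular. So the discriminant of $F$ is a nonzero polynomial in $(\alpha,\beta)$. Its degree is at most $6(2d-1)^2<24d^2$, so it does not vanish on the whole stated range.
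\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Homogenizing the polynomial of Proposition \ref{step1} gives the quartic form. The appended block makes the rank shift $3s+2$.

For the ternary form, apply Proposition \ref{step2} and dehomogenize, obtaining a nonzero polynomial in four variables. Apply Proposition \ref{step3} twice, obtaining a nonzero polynomial in two variables. Translate it as in Lemma \ref{bertini}, apply Proposition \ref{step4}, and homogenize. Let $\Phi$ be the composite of the affine maps.

Let $k=\Q$. After the first step there are at most five variables, and each of the boundedly many steps increases degrees and bit sizes polynomially. So the polynomials and the affine maps are computable in polynomial time. We find $(a,b,\alpha,\beta)$ by trying the polynomially many candidates in Lemma \ref{bertini}. Each test is linear algebra: a ternary form of degree $2d$ is nonsingular if and only if the ideal of its partial derivatives contains all forms of degree $6d-5$.
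\end{proof}

\section{Fields of definition}

An injective affine map over $\Q$ has an affine left inverse over $\Q$. So when $k=\Q$, the coordinates of $t$ and the entries of $\Phi(t)$ generate the same field. Below we combine linear matrix inequalities and linear equations into one block diagonal inequality without further comment.

We also use a standard fact. Suppose that $F=\mathbf m^TG\,\mathbf m$, where $G$ has entries in a number field $K$ and is positive semidefinite under every real embedding of $K$. Then $F$ is $K$-sos. To see this, diagonalize $G$ over $K$ and use that totally positive elements of $K$ are sums of squares.

\begin{proof}[Proof of Theorem \ref{fields}]
Let $b_1,\dots,b_s$ be a basis of $K$ over $\Q$. Identify an $\R$-linear functional $\lambda$ on $K\otimes\R\cong\R^{r_1}\times\C^{r_2}$ with the point $(\lambda(b_i))_i\in\R^s$. The set
\[
S_K=\{\lambda:\ \lambda(1)=1,\ (\lambda(b_ib_j))_{i,j}\succeq0\}
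\]
is a spectrahedron defined over $\Q$. The matrix condition says that $\lambda$ is nonnegative on the squares of $K\otimes\R$. Every complex number is a square, so such a $\lambda$ vanishes on $\C^{r_2}$. Thus $S_K$ is the convex hull of the real embeddings of $K$, and is bounded.

(a) Suppose first that $r_1>0$ and $r_2>0$. Apply Theorem \ref{main} to $S_K$. The matrix $G=\Phi(b_1,\dots,b_s)$ has entries in $K$, and $\sigma(G)=\Phi(\sigma)\in\Gram(F)$ for every real embedding $\sigma$. So $F$ is $K$-sos and $\R$-sos.

If $F$ were $\Q$-sos, then $S_K$ would have a rational point $\lambda$. The trace form is nondegenerate, so there would be a nonzero $a\in K$ with
\[
\lambda(x)=\tr_{K/\Q}(ax)=\sum_{\sigma:K\to\C}\sigma(a)\sigma(x)\qquad(x\in K).
\]
Every $\sigma(a)$ is nonzero, so $\lambda$ does not vanish on $\C^{r_2}$. This is a contradiction.

If $r_1=0$, then $-1$ is a sum of squares in $K$, and every polynomial over $K$ is $K$-sos. In this case take the form just constructed for $\Q(\sqrt[3]2)$.

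(b) Choose $c\in K$ that is positive in the given embedding and negative in every other real embedding. Add the condition $(\lambda(cb_ib_j))_{i,j}\succeq0$ to those defining $S_K$. It forces the weights of the other embeddings to vanish. The resulting spectrahedron is the single point $(b_1,\dots,b_s)$. Now apply Theorem \ref{main}.
\end{proof}

\section{Complexity}

We prove Theorem \ref{complexity} by applying Theorem \ref{main} to explicitly bounded spectrahedra. Parts (a) and (b) use the standard device of repeated squaring \cite{PK,Ra}. Put $\tau_i=2^{-2^i}$ and $t_0=\tau_0=\frac12$. The conditions
\begin{equation}\label{chain}
T_i:=\begin{pmatrix}1&t_{i-1}\\t_{i-1}&t_i\end{pmatrix}\succeq0\qquad(1\le i\le n)
\end{equation}
imply $t_n\ge\tau_n$, and they hold for $t_i=\tau_i$.

\begin{proof}[Proof of Theorem \ref{complexity}]
(a) Nonemptiness of $\Gram(F)$ is an instance of semidefinite feasibility of polynomial size.

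Conversely, consider an inequality $A_0+\sum x_jA_j\succeq0$ of bit size $L$. By \cite{PK}, there is a fixed polynomial $q$ such that, if this inequality has a solution, then it has one with all $|x_j|\le2^{2^n}$, where $n=q(L)$. Let $S$ be defined by \eqref{chain} together with
\[
t_nA_0+\sum_j y_jA_j\succeq0,\qquad |t_i|\le1,\qquad|y_j|\le1 .
\]
A point of $S$ gives the solution $x=y/t_n$. A solution within the above bound gives the point $t_i=\tau_i$, $y=\tau_nx$ of $S$. So the inequality is feasible if and only if the form attached to $S$ is $\R$-sos.

(b) Take variables $t_i,\mu_i,\lambda_{i-1}\in[0,1]$ for $1\le i\le n$, and put $\lambda_n=1$. Let $S$ be defined by \eqref{chain} and
\[
M_i:=\begin{pmatrix}\mu_i&-\lambda_{i-1}/2\\-\lambda_{i-1}/2&\lambda_i\end{pmatrix}\succeq0,\qquad t_n+\sum_i\mu_i=\lambda_0/2 .
\]
For all values of the variables, telescoping gives
\begin{equation}\label{telescope}
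\sum_i\tr(T_iM_i)=t_n+\sum_i\mu_i-\lambda_0/2 .
\end{equation}
At the rational point given by $t_i=\tau_i$, $\lambda_{i-1}=2\tau_{i-1}\lambda_i$, $\mu_i=\tau_i\lambda_i$, we have $M_i\succeq0$ and $\tr(T_iM_i)=0$. So this point lies in $S$, and the form $F_n$ attached to $S$ is $\Q$-sos.

Given any point of $S$, apply \eqref{telescope} with its $M_i$, but with each $t_i$ replaced by $\tau_i$. The left side is nonnegative, so $\tau_n\ge\lambda_0/2-\sum\mu_i=t_n$. Hence $t_n=\tau_n$ on $S$. A left inverse of $\Phi$ therefore gives integers $a\ne0$, $a_0$, $a_{ij}$ of bit size $n^{O(1)}$ with
\[
a_0+\sum a_{ij}G_{ij}=a\,2^{-2^n}\qquad\text{for all }G\in\Gram(F_n).
\]
If $G$ is rational, some entry has $2$-adic valuation at most $-2^n+n^{O(1)}$. If $G$ comes from $F_n=\sum p_j^2$, its entries are sums of products of two coefficients of the $p_j$. So some coefficient has valuation at most $-2^{n-1}+n^{O(1)}$.

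(c) For a prime $p$, the conditions
\[
\begin{pmatrix}p&t\\t&1\end{pmatrix}\succeq0,\qquad\begin{pmatrix}t&p\\p&pt\end{pmatrix}\succeq0
\]
define the point $t=\sqrt p$. Take the product of these spectrahedra over the first $n$ primes. Then $\Gram(F_n)$ is a single matrix whose entries generate a field of degree $2^n$. If $F_n$ is $L$-sos with $L\subset\R$, then $L$ contains this field.

(d) We reduce from the NP-complete problem \textsc{Partition}: given $a\in\mathbb Z^n$ with $n\ge2$, decide whether $a^T\xi=0$ for some $\xi\in\{\pm1\}^n$. Let $X$ be a symmetric $n\times n$ matrix with unit diagonal and $s=\binom n2$ variable entries. Put $A=X\oplus(-a^TXa)$. On $S$ the last block is zero. So $A$ has rank at most one at some point of $S$ if and only if there is such a $\xi$, in which case $X=\xi\xi^T$. By Theorem \ref{main}, this holds if and only if $F$ is a sum of $3s+5$ squares ($3s+3$ in the quartic case).
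\end{proof}

\section{Ternary sextics}

This section is independent of Theorem \ref{main}. We construct a sextic that is symmetric in three conjugate variables, although each of its real representations singles out one of them.

\subsection{An identity}

Let $\eta_1,\eta_2,\eta_3,\lambda$ be nonzero parameters, and put
\[
\sigma=\eta_1+\eta_2+\eta_3,\quad\nu=\eta_1\eta_2\eta_3,\quad\mu=\frac\lambda\nu-\lambda-\sigma,\quad\omega_j=1+\frac{\eta_j}\lambda .
\]
Write $X_j=x_j^3$, $w=x_1x_2x_3$ and $H=X_1+X_2+X_3-\mu w$. Define
\begin{multline}\label{family}
f=H^2+4\lambda\Big(\frac{X_2X_3}{\eta_1}+\frac{X_1X_3}{\eta_2}+\frac{X_1X_2}{\eta_3}\Big)\\
+4w\sum_j\Big(\frac\lambda\nu-\eta_j\Big)X_j+4\Big(\frac{\lambda\sigma}\nu+\frac\nu\lambda\Big)w^2 .
\end{multline}
This expression is invariant under permutations of the pairs $(x_j,\eta_j)$. Put
\[
h=-X_1+X_2+X_3+(\mu+2\eta_1)w,\qquad g=\frac{x_1^2x_2}{\eta_3}+x_2^2x_3+\eta_1\omega_2\,x_3^2x_1,
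\]
and let $\tilde g$ be obtained from $g$ by exchanging the indices $2$ and $3$ everywhere. Then
\begin{equation}\label{sexticid}
f=h^2+\frac{4\lambda}{\eta_1}\,g\tilde g .
\end{equation}
To verify this, add the following two expansions and use $\mu+\lambda+\sigma=\lambda/\nu$:
\begin{align*}
\tfrac14(h^2-H^2)={}&-\big(X_1-(\mu+\eta_1)w\big)\big(X_2+X_3+\eta_1w\big),\\
\frac\lambda{\eta_1}g\tilde g={}&\frac\lambda{\eta_1}X_2X_3+\Big(1+\frac\lambda{\eta_2}\Big)X_1X_3+\Big(1+\frac\lambda{\eta_3}\Big)X_1X_2\\
&+w\Big(\frac\lambda\nu X_1+(\lambda+\eta_3)X_2+(\lambda+\eta_2)X_3\Big)\\
&+\Big(\frac{\lambda(\eta_2+\eta_3)}\nu+\eta_1(\lambda+\eta_2+\eta_3)+\frac\nu\lambda\Big)w^2 .
\end{align*}

\subsection{Rigidity}

Assume now that $\eta_1>0$, $\lambda>0$ and $\eta_3=\bar\eta_2\notin\R$. Regard $f$ as a real form on $\R\times\C$ by setting $(x_1,x_2,x_3)=(t,\zeta,\bar\zeta)$. Then $h$ is real and $\tilde g=\bar g$. By \eqref{sexticid}, $f$ is a sum of three real squares.

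We find the nontrivial zeros of $g$ in $\R\times\C$, up to real scaling. If $t=0$, then $g=|\zeta|^2\zeta\ne0$. So let $t=1$. One zero is $O=(1,0)$, and $h(O)=-1$. If $\rho=|\zeta|^2>0$, the equation $\zeta\bar g=0$ reads
\[
\zeta^3=\psi(\rho),\qquad\text{where}\quad \psi(\rho)=-\frac{\rho(\rho+1/\eta_2)}{\eta_1\omega_3}.
\]
This has solutions with $|\zeta|^2=\rho$ exactly when $|\psi(\rho)|^2=\rho^3$, that is, when $\rho$ is a root of the real quadratic
\[
Q(\rho)=|\rho+1/\eta_2|^2-\eta_1^2|\omega_2|^2\rho .
\]
Each positive root gives three zeros of $g$, and at all three $h$ takes the value
\[
\chi(\rho)=-1+(\mu+2\eta_1)\rho+2\re\psi(\rho).
\]
Consider the following open condition on the parameters:
\begin{equation}\label{star}
Q\text{ has two positive roots }\rho_1<\rho_2,\quad\text{and}\quad\chi(\rho_1)>0>\chi(\rho_2).
\end{equation}

\begin{prop}\label{rigid}
Assume \eqref{star}. Then $f$ is positive definite. Let $v$ be a real representation of $f$, expanded in $x_1,x_2,x_3$, and let $v_j$ be its coefficient vector at $x_j^3$. Then $v_2=v_3=-v_1\ne0$.
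\end{prop}

\begin{proof}
The form $g$ has exactly seven real projective zeros, and $h$ vanishes at none of them. So $f$ is positive definite.

Let $q$ be a real cubic form. Write $q_j$ and $q_w$ for its coefficients at $X_j$ and $w$, so that $q_3=\bar q_2$ and $q(O)=q_1$. The mean of $q$ over the three zeros belonging to $\rho_i$ is
\[
M_i(q)=q_1+\rho_iq_w+2\re(\psi(\rho_i)q_2),
\]
since the other monomials have mean zero. With $\kappa=\rho_2\psi(\rho_1)-\rho_1\psi(\rho_2)$, it follows that
\[
\rho_2M_1(q)-\rho_1M_2(q)-(\rho_2-\rho_1)q(O)=2\re(\kappa q_2).
\]
Write the left side as $\sum_Pc_Pq(P)$, where $P$ runs over the seven zeros. By \eqref{star} and $h(O)=-1$, we have $c_Ph(P)>0$ for every $P$. Taking $q=h$ gives $\sum|c_Ph(P)|=2\re\kappa$. In particular $\re\kappa>0$.

Apply the relation to the components of $v$. Since $|v(P)|=|h(P)|$,
\begin{equation}\label{triangle}
|2\re(\kappa v_2)|=\Big|\sum_Pc_Pv(P)\Big|\le\sum_P|c_Pv(P)|=2\re\kappa .
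\end{equation}
Write $v_2=a+ib$ with real vectors $a,b$. The coefficient of $x_2^6$ in $f$ is $1$, so $|a|^2-|b|^2=1$ and $a\cdot b=0$. Therefore
\[
|\re(\kappa v_2)|^2=(\re\kappa)^2+|\kappa|^2|b|^2 .
\]
Comparing with \eqref{triangle}, we get $b=0$ and equality in \eqref{triangle}. So $v_2=v_3=a$ is a unit vector, and every $c_Pv(P)$ is a positive multiple of $a$. Since $c_O<0$ and $|v(O)|=1$, we conclude that $v_1=v(O)=-a$.
\end{proof}

\subsection{Proof of Theorem \ref{sextic}}

Let $K=\Q(\theta)$ be a cubic field with exactly one real embedding. Number the embeddings so that the first is real, and identify $K$ with its real image. Take $\eta\in K$ with conjugates $\eta_j$, take $\lambda\in\Q$, and put $x_j=x+\theta_jy+\theta_j^2z$. Suppose that $\eta_1,\lambda>0$, $\eta_2\notin\R$, and \eqref{star} holds.

The Galois group of the normal closure of $K$ is $S_3$, and it permutes the pairs $(x_j,\eta_j)$. So $f\in\Q[x,y,z]$. The positive semidefinite Gram matrix given by \eqref{sexticid} is fixed by the transposition $(2\,3)$, so it has entries in $K$. Hence $f$ is $K$-sos.

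Suppose that $f$ had a representation $v$ with rational coefficients in $x,y,z$. Then the Galois group would permute $v_1,v_2,v_3$ as it permutes the indices. By Proposition \ref{rigid}, $v_2=v_3$. Applying $(1\,2)$ gives $v_1=v_3$, which contradicts $v_1=-v_3\ne0$. So $f$ is not $\Q$-sos.

For the explicit example, let $\theta=\eta$ be a root of $T^3-T-1$, and let $\lambda=2$. Then $\sigma=0$, $\nu=1$ and $\mu=0$, and \eqref{family} is the form in the theorem. Its coefficients are rational algebraic integers. We have $\eta_1\approx1.324718$, $\eta_2+\eta_3=-\eta_1$ and $\eta_2\eta_3=1/\eta_1$. Put $D=\eta_1^2|\omega_2|^2=\eta_1^2-\eta_1/4-1/2$. Then
\begin{align*}
Q(\rho)&=\rho^2-(\eta_1^2+D)\rho+\eta_1\approx\rho^2-2.6786\rho+1.3247,\\
\chi(\rho)&=-1+2\eta_1\rho-\frac{\eta_1\rho}D\big((2-\eta_1/2)\rho+1-\eta_1^2\big)\approx-1+3.7320\rho-1.9184\rho^2,
\end{align*}
with coefficients accurate to $10^{-4}$. So $Q$ has a root in $(0.6,0.7)$, where $\chi>\frac12$, and a root in $(2,2.1)$, where $\chi<-1$. This proves \eqref{star} and the first assertion.

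For the second assertion, put $\eta_1=\eta_2=\eta_3=1$ and $\lambda=-\frac12$ in \eqref{family}. This gives $x_1^6+x_2^6+x_3^6-5w^2$. At a singular point of this form we would have $x_j^6=\frac53w^2$ for all $j$. Multiplying these equations gives $w=0$, and then all $x_j=0$. So this form is nonsingular, and the discriminant of \eqref{family} is a nonzero rational function of the parameters.

The explicit example shows that the parameters $(\eta_1,\eta_2,\lambda)\in\R_{>0}\times(\C\setminus\R)\times\R_{>0}$ satisfying \eqref{star} form a nonempty open set. With $\eta_3=\bar\eta_2$, this set is Zariski dense in $\C^4$. So $f$ is nonsingular on a nonempty open subset of it. Since $K\times\Q$ is dense in $\R\times\C\times\R$, we can choose $(\eta,\lambda)$ in this subset. \qed

\begin{remark}
Apply Proposition \ref{step4} and Lemma \ref{bertini} with $e=2$ to Scheiderer's ternary quartic \cite[Theorem 2.1]{Sch}. This gives nonsingular rational ternary forms that are $\R$-sos but not $\Q$-sos in every even degree at least $10$. We do not know whether positive definite examples exist among ternary octics or quaternary quartics.
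\end{remark}

\end{document}
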